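\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Derivations of Convolution Algebras]{Derivations of Convolution Algebras on Locally Compact Groups}
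\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally compact group $G$, every derivation of the algebra $CV_p(G)$ of $p$-convolution operators is inner when $p=1$, by Losert's solution of Johnson's derivation problem, and when $p=2$, by the Kadison--Sakai theorem. We prove that no other exponent $1\leq p<\infty$ has this property: for $G=\T^2\rtimes SL_2(\Z)$ and $p\neq 1,2$, the inner derivations have infinite codimension among all derivations of $CV_p(G)$. In the positive direction, we show that, for $1<p<\infty$, every derivation of $CV_p(G)$ is inner if $G$ is discrete, or more generally a SIN group, or if $G$ is amenable and unimodular. The same results hold for the algebras of $p$-pseudomeasures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, and let $1\leq p<\infty$. The bounded operators on $L^p(G)$ which commute with every right translation form a Banach algebra, denoted by $CV_p(G)$. Two members of this family are classical: $CV_1(G)$ is the measure algebra $M(G)$, and $CV_2(G)$ is the group von Neumann algebra $VN(G)$. For $p>1$ the left translations generate a weak*-closed subalgebra $PM_p(G)$, whose elements are called $p$-pseudomeasures. This article is about the derivations of these algebras.

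At both of the classical exponents every derivation is inner. For $p=2$ this is an instance of the theorem of Kadison \cite{Ka} and Sakai \cite{Sa} on von Neumann algebras. For $p=1$ it is Johnson's derivation problem, which was solved by Losert \cite{L08} after some forty years; a short proof was later found by Bader, Gelander and Monod \cite{BGM}. The derivation problem for the remaining exponents appears to have been left open, even for discrete groups. We shall show that in general it has a negative answer for every one of them.

\begin{theorem}\label{thm1}
Let $1\leq p<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm (a)] for every locally compact group $G$, every derivation of $CV_p(G)$ is inner;
\item[\rm (b)] $p=1$ or $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (a) follows from the results just quoted (see Subsection 2.4). The converse is a consequence of Theorem \ref{thm3} below.
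\end{proof}

Before Losert's work, the case $p=1$ had been settled for discrete groups by Johnson and Ringrose \cite{JR}, and for SIN groups, amenable groups and connected groups by Johnson \cite{J72,J01}. Our second theorem shows that much of this earlier picture does survive for general $p$. No continuity is assumed of the derivations.

\begin{theorem}\label{thm2}
Let $1<p<\infty$, and let $G$ be either a SIN group or an amenable, unimodular group. Let $\A$ be a weak*-closed subalgebra of $CV_p(G)$ which contains $PM_p(G)$. Then $\A$ is semisimple, and every derivation of $\A$ is inner.
\end{theorem}

The next class to consider after the SIN groups is that of the IN groups. Ghahramani, Runde and Willis \cite{GRW} proved that, for such a group, every derivation of $L^1(G)$ is implemented by an element of $VN(G)$, and they singled out the IN group $\T^2\rtimes SL_2(\Z)$ as a test case for Johnson's problem. Losert \cite{L10} showed moreover that, for an IN group $G$, every bounded derivation from $L^1(G)$ into $VN(G)$ is inner. The same test case provides our counterexample, and it shows that this last result is also special to $p=2$ within the range $1<p<\infty$.

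\begin{theorem}\label{thm3}
Let $G=\T^2\rtimes SL_2(\Z)$, let $1<p<\infty$ with $p\neq 2$, and let $\A$ be either $PM_p(G)$ or $CV_p(G)$. Then the cohomology spaces $\mathcal H^1(\A,\A)$ and $\mathcal H^1(L^1(G),\A)$ are both infinite-dimensional.
\end{theorem}

The outer derivations are explicit and are given by the same formula for every $p$. They come from Fourier multipliers on $\T^2$ whose values are the terms of a Poincar\'e series.

We do not obtain a characterisation of the groups for which every derivation of $CV_p(G)$ is inner. In particular, our results do not decide the question for all connected groups, or for all amenable groups.

We now describe the layout of the article. Section 2 collects the notation and the known theorems that we need, and ends with some comments on the methods. Section 3 contains the proof of Theorem \ref{thm2}. In Section 4 we construct bounded cocycles of $SL_2(\Z)$ with values in the multipliers of $L^p(\T^2)$, and show that they are not coboundaries. In Section 5 we convert these cocycles into derivations, and deduce Theorem \ref{thm3}.

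\section{Notation and Preliminaries}

\subsection{Groups and Fixed Points}

A locally compact group is an \textit{IN group} if it has a compact neighbourhood of the identity which is invariant under conjugation, and a \textit{SIN group} if such neighbourhoods form a base at the identity. Discrete, compact and abelian groups are SIN groups, and IN groups are unimodular.

Given $1<p<\infty$, we denote the conjugate exponent by $p'$. The inner product of $L^2(G)$ is written $(\cdot\,|\,\cdot)$, the characteristic function of a set $E$ is written $\one_E$, and $\ee(\zeta)=\exp(2\pi i\zeta)$ for $\zeta\in\C$.

We shall use the Ryll-Nardzewski Fixed Point Theorem in the following form \cite{NA}. Let $E$ be a Hausdorff locally convex space whose topology is defined by a family of seminorms, and let a group act on $E$ by affine maps which are isometric for each of these seminorms. Then every non-empty, invariant, weakly compact, convex subset of $E$ contains a fixed point.

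\subsection{Derivations and Dual Banach Algebras}

Let $\A$ be a Banach algebra and $E$ a Banach $\A$-bimodule. A linear map $D\colon\A\to E$ is a \textit{derivation} if $D(ab)=D(a)b+aD(b)$ for all $a,b\in\A$. It is \textit{inner} if it is of the form $\ad_x\colon a\mapsto xa-ax$ for some $x\in E$. The space of bounded derivations modulo the inner ones is denoted by $\mathcal H^1(\A,E)$. A derivation \textit{of} $\A$ is one with values in $\A$. We shall need three classical results.
\begin{itemize}
\item Every derivation of a semisimple Banach algebra is bounded (Johnson--Sinclair \cite{JS}).
\item A bounded derivation of a Banach algebra leaves each primitive ideal invariant (Sinclair \cite{Si}).
\item The values of a bounded derivation of a commutative Banach algebra are quasinilpotent (Singer--Wermer \cite{SW}).
\end{itemize}

A \textit{dual Banach algebra} is a Banach algebra $\A$, together with a predual $\A_*$, in which multiplication is separately weak*-continuous. The first two results above have the following consequence.

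\begin{proposition}\label{wstar}
Every derivation $D$ of a semisimple dual Banach algebra $\A$ is bounded and weak*-continuous.
\end{proposition}

\begin{proof}
Boundedness is the Johnson--Sinclair theorem. Give $\A^{**}$ the first Arens product. Taking iterated weak*-limits in the derivation identity shows that $D^{**}$ is a bounded derivation of $\A^{**}$. Let $Q\colon\A^{**}\to\A$ be the adjoint of the inclusion $\A_*\to\A^*$. This map is weak*-continuous and is the identity on $\A$, so the separate weak*-continuity of multiplication in $\A$ makes $Q$ a surjective homomorphism.

Since $\A$ is semisimple, $\ker Q=(\A_*)^\perp$ is an intersection of primitive ideals of $\A^{**}$. By Sinclair's theorem it is invariant under $D^{**}$. The Hahn--Banach theorem now gives $D^*(\A_*)\subset\A_*$, which says that $D$ is weak*-continuous.
\end{proof}

\subsection{Convolution Operators and Traces}

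Let $G$ be unimodular and let $1<p<\infty$. The left and right regular representations on $L^p(G)$ are given by
$$(\lambda_p(g)\xi)(x)=\xi(g^{-1}x),\qquad(\rho_p(g)\xi)(x)=\xi(xg),$$
and we drop the subscript when no confusion can arise. The algebra $\B(L^p(G))$ is a dual Banach algebra with predual $L^p(G)\widehat\otimes L^{p'}(G)$. Its subalgebra $CV_p(G)=\rho_p(G)'$ is weak*-closed, and $PM_p(G)$ is the weak*-closed linear span of $\lambda_p(G)$, or equivalently the weak*-closure of $\lambda_p(L^1(G))$. A general reference is \cite{De}. For an operator $T$ on $L^p(G)$ and $g\in G$ we put $T^g=\lambda(g)T\lambda(g)^{-1}$. Note that
\begin{equation}\label{eq2.1}
T(\xi*f)=(T\xi)*f\qquad(T\in CV_p(G),\ \xi\in L^p(G),\ f\in L^1(G)).
\end{equation}

Taking Banach space adjoints is an isometric anti-isomorphism from $\B(L^p(G))$ onto $\B(L^{p'}(G))$, and a weak*-homeomorphism. It carries $CV_p(G)$ onto $CV_{p'}(G)$ and $PM_p(G)$ onto $PM_{p'}(G)$. It therefore suffices to prove Theorem \ref{thm2} for $1<p\leq2$.

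We also require two facts about von Neumann algebras. First, let $N$ be a von Neumann algebra with a faithful, normal, tracial state $\tr$. We view $L^2(N)\subset L^1(N)$ as spaces of operators affiliated with $N$. The \textit{Fuglede--Kadison determinant} of $x\in L^1(N)$ is $\Delta(x)=\exp\tr(\log|x|)\in[0,\infty)$, and we have
\begin{equation}\label{eq2.2}
\Delta(xy)=\Delta(x)\Delta(y),\qquad\Delta(x)\leq\|x\|_2\qquad(x,y\in L^2(N)).
\end{equation}
The identity is proved in \cite[Section 2]{HS}, and the inequality is Jensen's. Secondly, let $\Tr$ be a faithful, normal, semifinite trace on a von Neumann algebra $M$. By Brown's extension of Lidskii's theorem \cite{Br}, a quasinilpotent element $x\in M$ with $\Tr|x|<\infty$ satisfies $\Tr x=0$.

\subsection{Remarks on the Proofs}

Losert's theorem states that every derivation of $L^1(G)$ is implemented by a measure. A derivation of $M(G)$ preserves the ideal $L^1(G)=L^1(G)*L^1(G)$, and it is determined by its restriction to this ideal. Hence every derivation of $CV_1(G)=M(G)$ is inner.

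Neither of the classical arguments is available for other values of $p$. The proof in \cite{BGM} depends on the geometry of $L^1$-spaces. For von Neumann algebras one can average over a unitary group which spans the algebra, whereas for $p\neq2$ the only invertible isometries in $CV_p(G)$ are the unimodular multiples of left translations (see \cite{GT}).

For Theorem \ref{thm2} we follow Johnson and Ringrose \cite{JR} in finding the implementing operator by means of the Ryll-Nardzewski theorem. White \cite[Proposition 3.1]{Wh} applied that theorem to the conjugation action on $CV_p(G)$, for $G$ discrete, by evaluating operators at the point mass at the identity, and so produced central elements in weak*-closed ideals. Lemma \ref{fixed} adapts his argument to SIN groups and affine actions. This controls a derivation on $\lambda(G)$ only, and the main task is to pass from there to the whole algebra. We do so by proving semisimplicity, which brings Proposition \ref{wstar} into play, and then averaging for a second time.

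The cocycles behind Theorem \ref{thm3} measure the effect of changing a base point in the hyperbolic plane. This resembles the use of a base point in a tree in the work of Pytlik and Szwarc \cite{PS} on uniformly bounded representations of free groups.

\section{Inner Derivations of $CV_p(G)$ and $PM_p(G)$}

In this section $1<p\leq2$, and $\A$ is a weak*-closed algebra with $PM_p(G)\subset\A\subset CV_p(G)$. Up to and including Theorem \ref{sin}, $G$ is a SIN group.

For each compact, symmetric, conjugation-invariant neighbourhood $U$ of the identity, let $h_U=|U|^{-1}\one_U$, and let $\U$ be the set of all the functions $h_U*h_U$. Every $u\in\U$ is a non-negative element of $C_c(G)$ satisfying $u(x^{-1})=u(x)$ and $u(xy)=u(yx)$. Consequently $\lambda(g^{-1})u=\rho(g)u$ for $g\in G$. Moreover, for $1\leq r<\infty$ and $\xi\in L^r(G)$, we have $u*\xi=\xi*u$, and this tends to $\xi$ in $L^r(G)$ as $U$ shrinks.

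Let $T\in CV_p(G)$ and $u=h_U*h_U$. By \eqref{eq2.1} we have $Tu=(Th_U)*h_U$, so that $\|Tu\|_\infty\leq\|T\|\|h_U\|_p\|h_U\|_{p'}$. As $p\leq2$, it follows that $T\mapsto Tu$ is bounded from $CV_p(G)$ into both $L^2(G)$ and $L^{p'}(G)$. We deduce that
\begin{equation}\label{eq3.1}
T(u*\xi)=(Tu)*\xi\qquad(\xi\in L^p(G)).
\end{equation}
Indeed, this holds for $\xi\in C_c(G)$ by \eqref{eq2.1}, and the two sides depend continuously on $\xi\in L^p(G)$, in the norms of $L^p(G)$ and $L^\infty(G)$ respectively. In particular, if $Tu=0$ for every $u\in\U$, then $T=0$.

For $u\in\U$ we define a weak*-continuous functional on $CV_p(G)$ by
$$\tau_u(T)=\|u\|_2^{-2}(Tu\,|\,u).$$
Since $T^gu=\lambda(g)\rho(g)Tu$ and $\lambda(g)\rho(g)u=u$, we have
\begin{equation}\label{eq3.2}
\|T^gu\|_p=\|Tu\|_p,\qquad\tau_u(T^g)=\tau_u(T)\qquad(T\in CV_p(G),\ g\in G).
\end{equation}

We do not assume that the elements of $CV_p(G)$ are bounded on $L^2(G)$. Instead we shall represent them by possibly unbounded operators.

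\begin{lemma}\label{theta}
\begin{enumerate}
\item[\rm (i)] For each $u\in\U$ there are a von Neumann algebra $N$, a faithful, normal, tracial state $\tr$ on $N$, and a bounded linear map $\theta\colon CV_p(G)\to L^2(N)$ such that
$$\theta(1)=1,\qquad\theta(ST)=\theta(S)\theta(T),\qquad\tr\theta(T)=\tau_u(T)\qquad(S,T\in CV_p(G)).$$
\item[\rm (ii)] If $T\in CV_p(G)$ and $\tau_u(\lambda(g)T)=0$ for all $g\in G$ and $u\in\U$, then $T=0$.
\item[\rm (iii)] If $Z\in CV_p(G)$ and $Z^g=Z$ for all $g\in G$, then $Z$ is central in $CV_p(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H_u$ be the closed linear span of $\lambda(G)u$ in $L^2(G)$. It contains $C_c(G)*u$, and hence $L^2(G)*u$. For $T\in CV_p(G)$ and $u'\in\U$ we have
$$(Tu)*u'=T(u*u')=T(u'*u)=(Tu')*u\in H_u.$$
Letting the support of $u'$ shrink, we find that $Tu\in H_u$.

Let $w_g$ be the restriction of $\lambda_2(g)$ to $H_u$, let $N$ be the von Neumann algebra generated by these unitaries, and set $\tr x=\|u\|_2^{-2}(xu\,|\,u)$ for $x\in N$. The function $g\mapsto(w_gu\,|\,u)=(u*u)(g)$ is constant on conjugacy classes, so $\tr$ is a normal tracial state. It is faithful because $u$ is a cyclic trace vector. The map $xu\mapsto x$ therefore extends to a Banach space isomorphism $\xi\mapsto\widehat\xi$ from $H_u$ onto $L^2(N)$. We claim that
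\begin{equation}\label{eq3.3}
\|u\|_2^2\,\tr\big(w_g^*\,\widehat\xi\,\widehat\eta\,\big)=(\xi*\eta)(g)\qquad(\xi,\eta\in H_u,\ g\in G).
\end{equation}
Both sides are bounded and bilinear in $(\xi,\eta)$. For $\xi=\lambda(s)u$ and $\eta=\lambda(t)u$ they equal $(u*u)(g^{-1}st)$ and $(u*u)((st)^{-1}g)$ respectively, and these agree because $u*u$ is symmetric. The claim follows.

Define $\theta(T)=\widehat{Tu}$. Only the multiplicativity of $\theta$ needs to be checked. By \eqref{eq3.1} and \eqref{eq2.1},
$$(Su)*(Tu)=S(u*Tu)=S((Tu)*u)=(STu)*u.$$
The first and last functions are continuous, so they agree everywhere, and \eqref{eq3.3} gives
$$\tr(w_g^*\theta(S)\theta(T))=\tr(w_g^*\theta(ST))\qquad(g\in G).$$
As the $w_g$ span a weak*-dense subspace of $N$, we conclude that $\theta(S)\theta(T)=\theta(ST)$ in $L^1(N)$.

(ii) The hypothesis says that $Tu$ is orthogonal to $H_u$ for each $u\in\U$. Since $Tu\in H_u$, we get $Tu=0$ for every $u$, and so $T=0$.

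(iii) By (i), each $\tau_u$ is a trace on $CV_p(G)$. Thus, for $S\in CV_p(G)$ and $g\in G$,
$$\tau_u(\lambda(g)ZS)=\tau_u(Z\lambda(g)S)=\tau_u(\lambda(g)SZ),$$
and $ZS=SZ$ by (ii).
\end{proof}

\begin{proposition}\label{qn}
If $T\in CV_p(G)$ is quasinilpotent, then $\tau_u(T)=0$ for every $u\in\U$. Consequently $\A$ is semisimple.
\end{proposition}

\begin{proof}
Fix $u\in\U$, take $\theta$ as in Lemma \ref{theta}, and put $d=\Delta\circ\theta$. By \eqref{eq2.2} the function $d$ is multiplicative, $d(1)=1$, and $d(S)\leq\|\theta(S)\|_2\leq\|\theta\|\|S\|$. For any $S\in CV_p(G)$ we have $\theta(\exp(-S/n))=1-\theta(S)/n+O(n^{-2})$ in $L^2(N)$, and hence
$$d(\exp(-S))=d(\exp(-S/n))^n\leq\Big(1-\frac2n\re\tau_u(S)+O(n^{-2})\Big)^{n/2}.$$
Letting $n\to\infty$ gives $d(\exp(-S))\leq\exp(-\re\tau_u(S))$. Since $d(\exp S)\,d(\exp(-S))=1$, it follows that
$$\exp(\re\tau_u(S))\leq d(\exp S)\leq\|\theta\|\,\|\exp S\|.$$
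Apply this to $S=k\zeta T$, where $k\in\N$ and $\zeta\in\C$, take $k$th roots, and let $k\to\infty$. As $\exp(\zeta T)$ has spectral radius $1$, we obtain $\re(\zeta\tau_u(T))\leq0$ for all $\zeta\in\C$. Hence $\tau_u(T)=0$.

If $T$ belongs to the Jacobson radical of $\A$, then $\lambda(g)T$ is quasinilpotent for every $g\in G$, and so $T=0$ by Lemma \ref{theta}(ii).
\end{proof}

\begin{lemma}\label{fixed}
Let $b\colon G\to\A$ satisfy $b(gh)=b(g)+b(h)^g$ for all $g,h\in G$, and let $G$ act on $\A$ by $g\cdot T=T^g+b(g)$. Then every non-empty, invariant, weak*-compact, convex set $X\subset\A$ contains a fixed point.
\end{lemma}

\begin{proof}
The seminorms $T\mapsto\|Tu\|_p$ $(u\in\U)$ define a Hausdorff locally convex topology on $\A$, and by \eqref{eq3.2} the action is isometric for each of them. By the Hahn--Banach theorem, a linear functional which is continuous for this topology is a finite sum of functionals $T\mapsto\langle Tu,\eta\rangle$, with $u\in\U$ and $\eta\in L^{p'}(G)$. These are weak*-continuous, so $X$ is compact in the associated weak topology. The Ryll-Nardzewski theorem now applies.
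\end{proof}

\begin{theorem}\label{sin}
Let $G$ be a SIN group, and let $D$ be a derivation of $\A$. Then $D=\ad_T$ for some $T\in\A$ with $\|T\|\leq\|D\|$.
\end{theorem}

\begin{proof}
By Propositions \ref{qn} and \ref{wstar}, $D$ is bounded and weak*-continuous. Set $b(g)=D(\lambda(g))\lambda(g)^{-1}$. Then $b$ satisfies the hypothesis of Lemma \ref{fixed}, and $g\cdot b(h)=b(gh)$. The weak*-closed convex hull of $b(G)$ is therefore invariant, and it lies in the ball of radius $\|D\|$. Let $T$ be a fixed point in this set. The equation $T=T^g+b(g)$ says that $D(\lambda(g))=T\lambda(g)-\lambda(g)T$. Thus $D_0:=D-\ad_T$ is a weak*-continuous derivation which vanishes on $\lambda(G)$, and we must show that $D_0=0$.

Let $S\in\A$ and $u\in\U$. Applying Lemma \ref{fixed} with $b=0$, we find an element $Z$ of the weak*-closed convex hull of $\{S^g:g\in G\}$ such that $Z^g=Z$ for all $g$. By Lemma \ref{theta}(iii), $Z$ lies in the centre of $\A$. We have $D_0(S^g)=D_0(S)^g$, so by \eqref{eq3.2} the weak*-continuous functional $\tau_u\circ D_0$ is constant on this hull. Hence
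$$\tau_u(D_0(S))=\tau_u(D_0(Z)).$$
Derivations preserve the centre, so $D_0(Z)$ is quasinilpotent by the Singer--Wermer theorem. By Proposition \ref{qn} the right hand side is zero.

We have shown that $\tau_u\circ D_0=0$ for every $u\in\U$. It follows that
$$\tau_u(\lambda(g)D_0(S))=\tau_u(D_0(\lambda(g)S))=0\qquad(S\in\A,\ g\in G,\ u\in\U),$$
and $D_0=0$ by Lemma \ref{theta}(ii).
\end{proof}

For amenable groups the fixed point argument can be replaced by Johnson's theorem \cite{J72} that every bounded derivation from $L^1(G)$ into a dual Banach bimodule is inner. We also use the following results of Herz \cite{H71,H73} (see also \cite{De}). If $G$ is amenable, then $PM_p(G)=CV_p(G)$, and each $T\in CV_p(G)$ agrees on $L^p(G)\cap L^2(G)$ with an operator $j(T)\in VN(G)$ of norm at most $\|T\|$. Thus $j$ is a contractive homomorphism.

\begin{theorem}\label{amen}
Let $G$ be amenable and unimodular. Then $\A$ is semisimple, and every derivation of $\A$ is inner.
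\end{theorem}

\begin{proof}
Let $T$ belong to the radical of $\A$, and let $f,h\in C_c(G)$. Write $f^*(x)=\overline{f(x^{-1})}$. Then $\lambda_p(f^*)T\lambda_p(h)$ is quasinilpotent, and hence so is its image $y=\lambda_2(f)^*j(T)\lambda_2(h)$ under $j$. The operators $\lambda_2(f)$ and $\lambda_2(h)$ are square-integrable for the Plancherel trace $\Tr$ on $VN(G)$, so that $\Tr|y|<\infty$ and $\Tr y=(Th\,|\,f)$. By Brown's theorem $(Th\,|\,f)=0$. Since $f$ and $h$ were arbitrary, $T=0$.

Now let $D$ be a derivation of $\A$. It is bounded and weak*-continuous by Proposition \ref{wstar}. As $\A$ is a dual $L^1(G)$-bimodule, Johnson's theorem provides $T\in\A$ with $D=\ad_T$ on $\lambda_p(L^1(G))$. This subalgebra is weak*-dense in $PM_p(G)=\A$, and so $D=\ad_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Subsection 2.3 we may suppose that $p\leq2$. Now combine Proposition \ref{qn} with Theorems \ref{sin} and \ref{amen}.
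\end{proof}

\section{Bounded Cocycles of Fourier Multipliers}

From now on $1<p<\infty$ and $\Gamma=SL_2(\Z)$. We regard the elements of $\T^2=\R^2/\Z^2$ as columns and the elements of its dual group $\Z^2$ as rows, and we put $\chi_v(x)=\ee(vx)$. A vector $(c,d)\in\Z^2$ is \textit{primitive} if $\gcd(c,d)=1$. The primitive vectors form a single $\Gamma$-orbit.

Given $m\colon\Z^2\to\C$, we define $\Op(m)$ on trigonometric polynomials by $\Op(m)\chi_v=m(v)\chi_v$. Let $M_p$ be the space of those $m$ for which $\Op(m)$ extends to a bounded operator on $L^p(\T^2)$, with the operator norm. These are exactly the bounded operators on $L^p(\T^2)$ which commute with translations, and we have $\|m\|_\infty\leq\|m\|_{M_p}=\|m\|_{M_{p'}}$. For $\gamma\in\Gamma$ set
$$(\gamma\cdot m)(v)=m(v\gamma),\qquad(U_\gamma f)(x)=f(\gamma^{-1}x).$$
Then
\begin{equation}\label{eq4.1}
U_\gamma\Op(m)U_\gamma^{-1}=\Op(\gamma\cdot m),
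\end{equation}
so that $\Gamma$ acts isometrically on $M_p$. Our aim is to find functions $\phi$ on $\Z^2$ for which the cocycle $\gamma\mapsto\gamma\cdot\phi-\phi$ is bounded in $M_p$, but is not the coboundary of any element of $M_p$. We begin with two lemmas on primitive vectors.

\begin{lemma}\label{count}
Let $\Omega=-\Omega$ be a compact, convex subset of $\R^2$ of area $A\geq1$. Then $\Omega$ contains at most $2A$ primitive vectors.
\end{lemma}

\begin{proof}
Distinct primitive vectors lie on distinct rays from the origin. If all those in $\Omega$ lie on one line through the origin, then there are at most two of them. Otherwise, list them in cyclic order. By symmetry, the angle between consecutive vectors is less than $\pi$. The triangles formed by the origin and two consecutive vectors lie in $\Omega$, have disjoint interiors, and each have area at least $1/2$. The bound follows.
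\end{proof}

\begin{lemma}\label{cross}
There is a constant $C_p$, depending only on $p$, with the following property. Let $h\in SL_2(\R)$, and write $vh=(x(v),y(v))$ for $v\in\Z^2$. Suppose that $m$ is supported on the primitive vectors, and that
$$|m(v)|\leq\min\big\{1,\ |x(v)y(v)|^{-1}\big\}\qquad(v\in\Z^2),$$
where $0^{-1}=\infty$. Then $\|m\|_{M_p}\leq C_p$.
\end{lemma}

\begin{proof}
By duality we may suppose that $p\geq2$. Let us call $F\subset\Z^2$ \textit{lacunary} if $x$ does not vanish on $F$, and if the values of $|x|$ at any two distinct points of $F$ differ by a factor of at least $4$. There is a constant $K_p$ such that
\begin{equation}\label{eq4.2}
\|f\|_p\leq K_p\|f\|_2
\end{equation}
whenever $f=\sum_{v\in F}c_v\chi_v$ and $F$ is finite and lacunary. We recall the standard argument (compare \cite[Section 5.7]{Ru}), since it matters that $K_p$ is independent of $h$. Considering the term with the largest $|x|$ shows that $F$ satisfies no non-trivial linear relation with coefficients in $\{0,\pm1,\pm2\}$. Hence, for any choice of signs $\varepsilon=(\varepsilon_v)$, the Riesz product $R_\varepsilon=\prod_{v\in F}(1+\varepsilon_v\re\chi_v)$ has $L^1$-norm $1$ and has Fourier coefficient $\varepsilon_v/2$ at each $v\in F$. Putting $f_\varepsilon=\sum_v\varepsilon_vc_v\chi_v$, we get $f=2R_\varepsilon*f_\varepsilon$, and so $\|f\|_p^p\leq2^p\|f_\varepsilon\|_p^p$. Averaging over $\varepsilon$ and using Khinchin's inequality gives \eqref{eq4.2}.

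At most two primitive vectors satisfy $x(v)=0$. We partition the others into sets $E_l$ $(l\geq0)$, where $E_0$ is defined by $|xy|\leq1$, and $E_l$ by $2^{l-1}<|xy|\leq2^l$ for $l\geq1$. Then $|m|\leq2^{1-l}$ on $E_l$. For $j\in\Z$ let
$$E_{l,j}=\{v\in E_l:2^j\leq|x(v)|<2^{j+1}\}.$$
This set lies in the parallelogram given by $|x|\leq2^{j+1}$ and $|y|\leq2^{l-j}$, whose area is $2^{l+3}$ because $\det h=1$. By Lemma \ref{count} we have $|E_{l,j}|\leq2^{l+4}$. Enumerate each $E_{l,j}$, and group together the points of $E_l$ which have the same position in their enumerations and the same value of $j$ modulo $3$. This partitions $E_l$ into at most $3\cdot2^{l+4}$ lacunary sets $F$.

Let $f$ be any trigonometric polynomial. By \eqref{eq4.2} and the Cauchy--Schwarz inequality,
$$\|\Op(m\one_{E_l})f\|_p\leq K_p2^{1-l}\sum_F\|\Op(\one_F)f\|_2\leq K_p2^{1-l}(3\cdot2^{l+4})^{1/2}\|f\|_2.$$
These bounds are summable over $l$, and the vectors with $x(v)=0$ contribute at most $2\|f\|_2$. Since $\|f\|_2\leq\|f\|_p$, the lemma is proved.
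\end{proof}

Let $\HH$ be the upper half-plane, on which $SL_2(\R)$ acts by M\"obius transformations. For each primitive vector $v$, choose $\sigma_v\in\Gamma$ with bottom row $v$. Any two choices differ by a left factor of the form $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $k\in\Z$, so for $z\in\HH$ the point $\sigma_vz$ is well-defined modulo $\Z$. Let $\mathcal P$ be the vector space of all functions
$$P(\zeta)=\sum_{k=1}^na_k\ee(k\zeta)\qquad(n\in\N,\ a_1,\ldots,a_n\in\C).$$
Given $P\in\mathcal P$, we define a bounded function on $\Z^2$ by
$$\phi_P(v)=\begin{cases}P(\sigma_vi)&\text{if $v$ is primitive,}\\0&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{bounded}
For every $P\in\mathcal P$ we have $\sup_{\gamma\in\Gamma}\|\gamma\cdot\phi_P-\phi_P\|_{M_p}<\infty$.
\end{proposition}

\begin{proof}
Let $L=2\pi\sum_kk|a_k|$. On $\HH$ both $2|P|$ and $|P'|$ are bounded by $L$, and so
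$$|P(\zeta)-P(\zeta')|\leq L\min\{1,|\zeta-\zeta'|\}\qquad(\zeta,\zeta'\in\HH).$$
Fix $\gamma\in\Gamma$. For primitive $v$ the matrix $\sigma_v\gamma$ has bottom row $v\gamma$, so that $(\gamma\cdot\phi_P)(v)=P(\sigma_v\gamma i)$. Choose $h\in SL_2(\R)$ and $t\geq1$ with $h(i)=i$ and $h(it)=\gamma i$. The bottom row of $\sigma_vh$ is $vh=(x,y)$, and therefore
$$|\sigma_v\gamma i-\sigma_vi|=|\sigma_vh(it)-\sigma_vh(i)|=\frac{t-1}{|itx+y|\,|ix+y|}\leq\frac1{|xy|}.$$
Lemma \ref{cross} now gives $\|\gamma\cdot\phi_P-\phi_P\|_{M_p}\leq C_pL$.
\end{proof}

To see that these cocycles are non-trivial we use Weil's bound for Kloosterman sums \cite{We}. Let $c$ be a prime, and let $\bar d$ denote the inverse of $d$ modulo $c$. Then
\begin{equation}\label{eq4.3}
\Big|\sum_{d=1}^{c-1}\ee\Big(\frac{jd+k\bar d}{c}\Big)\Big|\leq2\sqrt c\qquad(j,k\in\Z,\ c\nmid k).
\end{equation}

\begin{proposition}\label{nontrivial}
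Suppose that $p\neq2$, and let $P\in\mathcal P\setminus\{0\}$. Then there is no $m\in M_p$ such that $\gamma\cdot\phi_P-\phi_P=\gamma\cdot m-m$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
By duality we may suppose that $p<2$. Assume that such an $m$ exists, so that $\psi=\phi_P-m$ is bounded and $\Gamma$-invariant. Write $P(\zeta)=\sum_{k=1}^na_k\ee(k\zeta)$, let $c>n$ be a prime, and define a function of period $c$ on $\Z$ by
$$F_c(d)=P(\bar d/c)\quad(c\nmid d),\qquad F_c(d)=0\quad(c\mid d).$$
We write $\|F_c\|$ for its norm as a Fourier multiplier on $L^p(\T)$.

We first show that $\|F_c\|$ is bounded independently of $c$. If $c\nmid d$ and $\sigma_{(c,d)}$ has top row $(a,b)$, then $a\equiv\bar d\pmod c$ and
$$\sigma_{(c,d)}i=\frac ac-\frac1{c(ci+d)}.$$
Hence $\phi_P(c,d+rc)\to F_c(d)$ as the integer $r$ tends to infinity. This also holds when $c\mid d$, since both sides then vanish. By invariance, $\psi(c,d)$ equals $\psi(1,0)$ if $c\nmid d$, and equals $\psi(c,0)$ if $c\mid d$. Thus
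\begin{equation}\label{eq4.4}
\lim_{r\to\infty}m(c,d+rc)=F_c(d)-\psi(1,0)-\big(\psi(c,0)-\psi(1,0)\big)\one_{c\Z}(d)\qquad(d\in\Z).
\end{equation}
By applying $\Op(m)$ to functions of the form $\ee(cx_1+rcx_2)f(x_2)$, we see that $d\mapsto m(c,d+rc)$ is a multiplier on $L^p(\T)$ of norm at most $\|m\|_{M_p}$. Testing on trigonometric polynomials shows that the same is true of the limit \eqref{eq4.4}. The multiplier $\one_{c\Z}$ is an average of translations, and so
$$\|F_c\|\leq K:=\|m\|_{M_p}+3\|\psi\|_\infty.$$

On the other hand, the operator with symbol $F_c$ sends $f$ to $\sum_{j=0}^{c-1}\kappa_jf(\,\cdot-j/c)$, where
$$\kappa_j=\frac1c\sum_{d=0}^{c-1}F_c(d)\ee(jd/c)=\frac1c\sum_{k=1}^na_k\sum_{d=1}^{c-1}\ee\Big(\frac{jd+k\bar d}{c}\Big).$$
Taking $f=\one_{[0,1/c)}$ gives $\sum_j|\kappa_j|^p\leq K^p$, whilst \eqref{eq4.3} gives $|\kappa_j|\leq2c^{-1/2}\sum_k|a_k|$. By Parseval's identity,
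$$\frac1c\sum_{a=1}^{c-1}|P(a/c)|^2=\sum_{j=0}^{c-1}|\kappa_j|^2\leq K^p\Big(2c^{-1/2}\sum_{k=1}^n|a_k|\Big)^{2-p}.$$
As $c\to\infty$ through the primes, the right hand side tends to zero, but the left hand side tends to $\int_0^1|P(t)|^2\,dt=\sum_k|a_k|^2>0$. This is a contradiction.
\end{proof}

\section{Outer Derivations of $CV_p(\T^2\rtimes SL_2(\Z))$}

Let $G=\T^2\rtimes\Gamma$. We realise $G$ as the set $\Gamma\times\T^2$ with the product
$$(s,x)(t,y)=(st,\,t^{-1}x+y),$$
and we identify $\gamma\in\Gamma$ with $(\gamma,0)$ and $y\in\T^2$ with $(1,y)$. The subgroup $\T^2$ is compact, open and normal, so $G$ is an IN group. Writing $\xi_s(x)=\xi(s,x)$, we identify $L^p(G)$ with $\ell^p(\Gamma;L^p(\T^2))$. In these coordinates
\begin{equation}\label{eq5.1}
\begin{aligned}
(\lambda(\gamma)\xi)_s&=\xi_{\gamma^{-1}s},&\qquad(\lambda(y)\xi)_s(x)&=\xi_s(x-s^{-1}y),\\
(\rho(\gamma)\xi)_s&=U_\gamma\xi_{s\gamma},&\qquad(\rho(y)\xi)_s(x)&=\xi_s(x+y).
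\end{aligned}
\end{equation}

An operator $T\in\B(L^p(G))$ is determined by its matrix entries $T[s,t]\in\B(L^p(\T^2))$, for $s,t\in\Gamma$, and \eqref{eq5.1} shows that
\begin{equation}\label{eq5.2}
T^\gamma[s,t]=T[\gamma^{-1}s,\gamma^{-1}t],\qquad\big(\rho(\gamma)T\rho(\gamma)^{-1}\big)[s,t]=U_\gamma T[s\gamma,t\gamma]U_\gamma^{-1}.
\end{equation}
Also, $T$ commutes with $\rho(\T^2)$ if and only if each of its entries is a Fourier multiplier. In particular the entries of every $T\in CV_p(G)$ are Fourier multipliers.

Given a bounded family $(m_s)_{s\in\Gamma}$ in $M_p$, we write $\diag(m_s)$ for the bounded operator $(\xi_s)\mapsto(\Op(m_s)\xi_s)$. For $m\in M_p$ we distinguish two such operators, namely
$$\iota(m)=\diag(s^{-1}\cdot m)\qquad\text{and}\qquad R(m)=\diag(m),$$
where the second family does not depend on $s$.

\begin{lemma}\label{diag}
Let $m\in M_p$. Then $R(m)$ commutes with $CV_p(G)$, and $\iota(m)\in PM_p(G)$.
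\end{lemma}

\begin{proof}
The first assertion holds because Fourier multipliers commute with one another. For the second, suppose initially that $m$ has finite support, and let $f=\sum_vm(v)\chi_v$. By \eqref{eq5.1}, the element $\int_{\T^2}f(y)\lambda(y)\,dy$ of $PM_p(G)$ multiplies the copy of $\chi_v$ in the coordinate $s$ by
$$\int_{\T^2}f(y)\ee(-vs^{-1}y)\,dy=m(vs^{-1}),$$
and so it equals $\iota(m)$.

In general, multiplying $m$ by the Fourier transforms of the Fej\'er kernels gives finitely supported functions $m_n$ with $\|m_n\|_{M_p}\leq\|m\|_{M_p}$ and $m_n\to m$ pointwise. Then $\iota(m_n)\to\iota(m)$ boundedly in the strong operator topology, and hence in the weak*-topology.
\end{proof}

For $P\in\mathcal P$, Proposition \ref{bounded} allows us to define a bounded operator on $L^p(G)$ by
$$B_P=\diag(s^{-1}\cdot\phi_P-\phi_P).$$
We set $D_P(T)=B_PT-TB_P$. This is a bounded, weak*-continuous derivation of $\B(L^p(G))$, and it depends linearly on $P$.

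\begin{proposition}\label{outer}
Let $P\in\mathcal P$. Then
\begin{enumerate}
\item[\rm (i)] $D_P$ leaves both $CV_p(G)$ and $PM_p(G)$ invariant;
\item[\rm (ii)] if $p\neq2$ and $P\neq0$, there is no $T\in CV_p(G)$ such that $D_P=\ad_T$ on $\lambda(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the subscript $P$.

(i) The operator $B$ commutes with $\rho(\T^2)$. For $\gamma\in\Gamma$, equations \eqref{eq5.2} and \eqref{eq4.1} give
$$\rho(\gamma)B\rho(\gamma)^{-1}=\diag(s^{-1}\cdot\phi-\gamma\cdot\phi)=B+R(\phi-\gamma\cdot\phi).$$
By Lemma \ref{diag} the last term commutes with $CV_p(G)$. Hence, for $T\in CV_p(G)$, the operator $BT-TB$ commutes with both $\rho(\T^2)$ and $\rho(\Gamma)$, and so belongs to $CV_p(G)$.

Next, $\lambda(y)$ is a diagonal operator whose entries are translations, so that $D(\lambda(y))=0$ for $y\in\T^2$. For $\gamma\in\Gamma$ we have $B^\gamma=\diag(s^{-1}\gamma\cdot\phi-\phi)$ by \eqref{eq5.2}, and therefore
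\begin{equation}\label{eq5.3}
D(\lambda(\gamma))\lambda(\gamma)^{-1}=B-B^\gamma=\iota(\phi-\gamma\cdot\phi).
\end{equation}
By Lemma \ref{diag} and the derivation identity, $D(\lambda(g))\in PM_p(G)$ for all $g\in G$. As $D$ is weak*-continuous, it leaves $PM_p(G)$ invariant.

(ii) Suppose that such a $T$ exists. By \eqref{eq5.3},
\begin{equation}\label{eq5.4}
T-T^\gamma=\iota(\phi-\gamma\cdot\phi)\qquad(\gamma\in\Gamma).
\end{equation}
Write $T[1,1]=\Op(m)$, where $m\in M_p$. Since $T$ commutes with $\rho(\gamma)$, equations \eqref{eq5.2} and \eqref{eq4.1} give
$$T^\gamma[1,1]=T[\gamma^{-1},\gamma^{-1}]=U_\gamma T[1,1]U_\gamma^{-1}=\Op(\gamma\cdot m).$$
Comparing the $[1,1]$ entries in \eqref{eq5.4}, we obtain $m-\gamma\cdot m=\phi-\gamma\cdot\phi$ for every $\gamma\in\Gamma$. This contradicts Proposition \ref{nontrivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{outer}, sending $P$ to the class of $D_P|_{\A}$ is an injective linear map from the infinite-dimensional space $\mathcal P$ into $\mathcal H^1(\A,\A)$.

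Similarly, $D_P\circ\lambda_p$ is a bounded derivation from $L^1(G)$ into $\A$. If it is implemented by $T\in\A$, then $D_P$ and $\ad_T$ agree on $\lambda_p(L^1(G))$. By weak*-continuity they agree on $PM_p(G)$, and so $P=0$ by Proposition \ref{outer}(ii). Hence $\mathcal P$ also embeds into $\mathcal H^1(L^1(G),\A)$.
\end{proof}

\begin{remark}
The construction breaks down at the two classical exponents for different reasons. For $p=2$ the bounded function $\phi_P$ is itself a multiplier, so that $B_P=\iota(\phi_P)-R(\phi_P)$, and $D_P$ is implemented on $VN(G)$ by $\iota(\phi_P)$. For $p=1$ it is the boundedness of the cocycle that we can no longer prove, because \eqref{eq4.2} has no analogue at the conjugate exponent $\infty$.
\end{remark}

\end{document}
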